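\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{DEF}{Definition}[section]
\theoremstyle{plain}
\newtheorem{COR}[DEF]{Corollary}
\newtheorem{LEM}[DEF]{Lemma}
\newtheorem{PRP}[DEF]{Proposition}
\newtheorem{THM}[DEF]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Ad}[1]{\emph{Ad #1:}}
\newcommand{\Cast}{\ensuremath{\mathrm{C}^*}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\latI}{\mathbb{I}}
\newcommand{\latO}{\mathbb{O}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\LOp}{\mathcal{L}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}
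\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the Harnisch--Kirchberg theorem\\ on primitive ideal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a point-complete $\mathrm{T}_0$-space whose lattice of open sets
embeds, with all suprema and infima, into that of a locally compact Polish
space $P$. Harnisch and Kirchberg proved that $X$ is the primitive ideal space
of a Cuntz--Pimsner algebra over $C_0(P,\K)$ which is also a crossed product
by $\Z$. We give a short and elementary proof of their full statement. The
bi-module is written down explicitly from a random nested sequence of open
subsets of $P$. The crossed product is realized as an algebra of
$\Z\times\Z$ matrices, in which every element generates the same ideal as its
coefficients.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

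Recall that the (closed two-sided) ideals of a \Cast-algebra $B$ form a
complete lattice $\latI(B)$, which can be identified with the lattice
$\latO(\Prim(B))$ of open subsets of its primitive ideal space. For example,
the ideals of $C_0(P,\K)$, where $\K=\K(\ell_2)$, are the algebras $C_0(U,\K)$
with $U\in\latO(P)$. A closed set is \emph{prime} if it is non-empty and is
not the union of two smaller closed sets. A $\mathrm{T}_0$-space is
\emph{point-complete} (or sober) if each of its prime closed sets is the
closure of a point. This holds for $\Prim(B)$ if $B$ is separable, since prime
ideals are then primitive \cite[prop.~4.3.6]{Ped}.

Harnisch and Kirchberg \cite{HK} determined the primitive ideal spaces of
separable nuclear \Cast-algebras. We give a new proof of their main theorem,
which is stated in the following terms.

\begin{DEF}\label{D:Psi}
A map $\Psi\colon\latO(X)\to\latO(P)$ is a \emph{complete lattice embedding}
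if, for all families $\{U_\alpha\}$ in $\latO(X)$,
\begin{enumerate}
\item[(I)] $\Psi(X)=P$ and $\Psi(\emptyset)=\emptyset$,
\item[(II)] $\Psi\big((\bigcap_\alpha U_\alpha)^\circ\big)
 =\big(\bigcap_\alpha\Psi(U_\alpha)\big)^\circ$, where $^\circ$ denotes the
 interior,
\item[(III)] $\Psi(\bigcup_\alpha U_\alpha)=\bigcup_\alpha\Psi(U_\alpha)$,
\item[(IV)] $\Psi$ is injective.
\end{enumerate}
\end{DEF}

\begin{DEF}
A \Cast-subalgebra $A\subset B$ is \emph{regular} if the map
$I\mapsto I\cap A$ on $\latI(B)$ is injective and satisfies
$(I+I')\cap A=(I\cap A)+(I'\cap A)$.
\end{DEF}

For a non-degenerate *-homomorphism $h\colon A\to\Mult(A)$, let $\Hm(A,h)$ be
the right Hilbert $A$-module $A$ with left action $h$. The definition of its
Cuntz--Pimsner algebra $\OO(\Hm(A,h))$ is recalled in Subsection~\ref{ssec:CP}.

\begin{THM}[{\cite[thm.~1.4]{HK}}]\label{T:main}
Let $X$ be a point-complete $\mathrm{T}_0$-space, $P$ a locally compact Polish
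space and $\Psi\colon\latO(X)\to\latO(P)$ a complete lattice embedding. There
are a separable inductive limit $E$ of type~I \Cast-algebras, an automorphism
$\sigma$ of $E$, a \Cast-subalgebra $A\cong C_0(P)\otimes\K$ of $E$ and a
homeomorphism $X\cong\Prim(E\rtimes_\sigma\Z)$ with the following properties.
\begin{enumerate}
\item $E\rtimes_\sigma\Z\cong\OO(\Hm(A,h))$ for a non-degenerate
 *-homomorphism $h\colon A\to\Mult(A)$ with $h(A)\cap A=\{0\}$.
\item $I\mapsto I\cap E$ is a bijection from the ideals of
 $E\rtimes_\sigma\Z$ onto the $\sigma$-invariant ideals of $E$.
\item $A$ is regular in $E\rtimes_\sigma\Z$, and $E$ is the smallest
 $\sigma$-invariant \Cast-subalgebra that contains $A$. Under the
 identifications $\latI(E\rtimes_\sigma\Z)\cong\latO(X)$ and
 $\latI(A)\cong\latO(P)$, the map $I\mapsto I\cap A$ is $\Psi$.
\end{enumerate}
\end{THM}

As in \cite{HK}, a theorem of Kirchberg and R{\o}rdam \cite{KR} supplies the
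converse and so completes the characterization. The terms in (c) are explained
in the Appendix.

\begin{COR}[{\cite[cor.~1.5]{HK}}]\label{C:main}
For a $\mathrm{T}_0$-space $X$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $X\cong\Prim(D)$ for a separable nuclear
 \Cast-algebra $D$.
\item[\textup{(b)}] $X$ is point-complete, and there is a complete lattice
 embedding $\latO(X)\to\latO(P)$ for some locally compact Polish space $P$.
\item[\textup{(c)}] $X$ is point-complete, and there is a continuous,
 pseudo-open and pseudo-epimorphic map from some locally compact Polish space
 into $X$.
\end{enumerate}
\end{COR}

We keep the plan of \cite{HK}: first encode the image of $\Psi$ in a
homomorphism $h$, then compute the ideals of the resulting crossed product.
Both steps are carried out differently.

In \cite{HK} the first step uses Michael's selection theorem, operator convex
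cones of completely positive maps, their dilations, and the stabilization
theorems of Kasparov and Brown. Here $h$ is given by the formula
``$h(a)(p)=$ multiplication by $a\circ\xi_p$'', where $\xi_p$ is a random
point of $P$ produced by a simple recursion (Lemma~\ref{L:random}). That lemma
is related to the selection theorems for decomposable sets \cite{Fry,BC}, to
Milyutin maps (see \cite{Val}) and to the representation theorem of Blackwell
and Dubins \cite{BD}, and we claim no novelty for its statement. Its proof
combines two familiar devices: shrinking open sets, as in Michael's
zero-dimensional selection theorem \cite{Mic}, and coupling by common random
thresholds.

For the second step, \cite{HK} develops a theory of $\sigma$-modular
subalgebras and their quotients, and works in the second dual. Pagliero
\cite{Pag} shortened this by verifying Kishimoto's condition and applying
results on aperiodic actions from \cite{KM}. Mukohara and Suzuki \cite{MS}
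recently gave short proofs of the crossed product description, via the
gauge-invariant uniqueness theorem, and of the classification of the
$\sigma$-invariant ideals, which revisits work of Katsura \cite{Kat}. These
results cover more general $h$ than the theorem requires. We use instead the
freedom to choose $h$, and include in it infinitely many copies of the
identity map. The ideals are then found by one telescoping sum
(Lemma~\ref{L:expand}) and one limit (Lemma~\ref{L:compress}). No quotient
systems, second duals, aperiodicity or Cuntz--Pimsner uniqueness theorems are
needed. The limit is a form of the compression argument of Cuntz \cite{Cun};
compare Fowler--Raeburn \cite{FR} and Kumjian \cite{Kum} for Hilbert
bi-modules.

Beyond textbook facts, the proof of Theorem~\ref{T:main} uses only Brown's
stable isomorphism theorem \cite{Bro}, and this only for the isomorphism
in~(i).

\section{Realization of sublattices of $\latO(P)$}\label{S:real}

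\begin{DEF}
Let $h\colon A\to\Mult(A)$ be a *-homomorphism. An ideal $J$ of $A$ is
\emph{$h$-invariant} if $h(J)A\subset J$. We say that $h$ has
\emph{property} (S) if it is non-degenerate and there are isometries
$s_1,s_2,\ldots\in\Mult(A)$ with
\begin{equation}\label{Eq:S}
h(a)s_j=s_ja\qquad\text{and}\qquad\lim_{j\to\infty}\|as_j\|=0
\qquad\text{for all }a\in A.
\end{equation}
\end{DEF}

Property (S) implies $h(A)\cap A=\{0\}$, because $h(a)\in A$ gives
$a=s_j^*h(a)s_j\to0$.

In this section $P$ is a locally compact Polish space, and
$\Omega\subset\latO(P)$ contains $\emptyset$ and $P$ and is closed under
unions and interiors of intersections. We prove:

\begin{PRP}\label{P:h}
For $A=C_0(P,\K)$ there is a *-homomorphism $h\colon A\to\Mult(A)$ with
property \textup{(S)} such that, for $U\in\latO(P)$, the ideal $C_0(U,\K)$ is
$h$-invariant if and only if $U\in\Omega$.
\end{PRP}

\subsection{Random points of $P$}

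Every open set $V\subset P$ lies in a smallest member $V^\sharp$ of $\Omega$,
namely the interior of the intersection of all members that contain $V$. The
operation $\sharp$ is monotone, and since $\Omega$ is closed under unions,
\begin{equation}\label{Eq:sharp}
\emptyset^\sharp=\emptyset,\qquad
\Big(\bigcup_\alpha V_\alpha\Big)^\sharp=\bigcup_\alpha V_\alpha^\sharp .
\end{equation}
Let $\Theta:=[0,1]^\N$ carry the product $\mu$ of Lebesgue measures.

\begin{LEM}\label{L:random}
There are Borel maps $\xi_p\colon\Theta\to P$, for $p\in P$, such that:
\begin{enumerate}
\item if a sequence $p_i$ converges to $p$, then $\xi_{p_i}\to\xi_p$ almost
 everywhere;
\item for open $V\subset P$, we have $\mu(\xi_p^{-1}(V))>0$ if and only if
 $p\in V^\sharp$.
\end{enumerate}
\end{LEM}

\begin{proof}
We may assume $P\neq\emptyset$. Fix a metric $d$ for $P$ and a countable base
$\mathcal V$ of non-empty relatively compact open sets. For $V\in\mathcal V$
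choose a continuous function $g_V\colon P\to[0,\frac12]$ with
$\{g_V>0\}=V^\sharp$. List $\mathcal V$ as $V_1,V_2,\ldots$, with every member
repeated infinitely often, and put $g_n:=g_{V_n}$.

Call $\theta\in\Theta$ \emph{good for $p$} if $\theta_n\neq g_n(p)$ for all
$n$, and if every $V\in\mathcal V$ with $p\in V^\sharp$ equals $V_n$ for some
$n$ with $\theta_n<g_n(p)$. The coordinates $\theta_n$ are independent, so for
each $p$ the good $\theta$ form a Borel set of full measure.

For $\theta$ good for $p$, put $W_0:=P$ and, recursively, $W_k:=V_{n_k}$,
where $n_k$ is the least $n$ with
\begin{equation}\label{Eq:rule}
\theta_n<g_n(p),\qquad\overline{V_n}\subset W_{k-1},\qquad\diam V_n\le1/k.
\end{equation}
Such an $n$ exists. Indeed, $p\in W_{k-1}^\sharp$, trivially for $k=1$ and by
the first condition in (\ref{Eq:rule}) at the previous step for $k>1$. The set
$W_{k-1}$ is the union of the members of $\mathcal V$ that satisfy the last
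two conditions. By (\ref{Eq:sharp}), $p\in V^\sharp$ for one such member $V$,
and goodness provides $n$.

The compact sets $\overline{W_k}$, $k\ge1$, shrink to a single point
$\xi_p(\theta)$, which lies in every $W_k$. For the remaining $\theta$ put
$\xi_p(\theta):=p$. Each $n_k$ is a Borel function of $\theta$, so $\xi_p$ is
Borel.

\Ad{(i)} Almost every $\theta$ is good for $p$ and for all $p_i$. Fix such a
$\theta$ and a number $k$. The first $k$ steps of the recursion for $p$ depend
only on the signs of finitely many non-zero numbers $g_n(p)-\theta_n$. For
large $i$ these signs do not change if $p$ is replaced by $p_i$. Then $W_k$
does not change either, and $d(\xi_{p_i}(\theta),\xi_p(\theta))\le1/k$.

\Ad{(ii)} If $\xi_p(\theta)\in V$ for some good $\theta$, then $W_k\subset V$
for large $k$, and so $p\in W_k^\sharp\subset V^\sharp$. Conversely, let
$p\in V^\sharp$. By (\ref{Eq:sharp}) there is $n$ with $V_n\subset V$,
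$\diam V_n\le1$ and $g_n(p)>0$. The conditions $\theta_n<g_n(p)$ and
$\theta_m>\frac12$ for all $m<n$ define a set of positive measure. For good
$\theta$ in this set, $W_1=V_n$ and hence $\xi_p(\theta)\in V$.
\end{proof}

\subsection{Construction of $h$}

\begin{proof}[Proof of Proposition \ref{P:h}]
Let $Y:=\Theta\sqcup\N$, with $\mu$ on $\Theta$ and counting measure on $\N$.
Extend $\xi_p$ to $Y$ by $\xi_p(j):=p$ for $j\in\N$. Since
$V\subset V^\sharp$, both parts of Lemma~\ref{L:random} remain true on $Y$.
For $a\in A$ and $p\in P$ define an operator $h(a)(p)$ on $L^2(Y,\ell_2)$ by
\[
\big(h(a)(p)\,v\big)(y):=a(\xi_p(y))\,v(y).
\]
By Lemma~\ref{L:random}(i) and dominated convergence, the bounded function
$p\mapsto h(a)(p)$ is *-strongly continuous. We identify $L^2(Y,\ell_2)$ with
$\ell_2$ by a fixed unitary. Then $h(a)\in\Mult(A)$, and $h$ is a
*-homomorphism.

Let $e_1\le e_2\le\cdots$ be an approximate unit of $A$. By dominated
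convergence, $h(e_i)(p)\to1$ strongly for each $p$. So, for $b\in A$, the
functions $p\mapsto\|(b^*(1-h(e_i))b)(p)\|$ in $C_0(P)$ decrease pointwise to
$0$. By Dini's theorem they converge uniformly. Hence $h(e_i)b\to b$, and $h$
is non-degenerate.

Let $s_j\colon\ell_2\to L^2(Y,\ell_2)\cong\ell_2$ be the isometry onto the
functions supported at the point $j\in\N$, regarded as a constant function in
$\Mult(A)$. Then $h(a)s_j=s_ja$ because $\xi_p(j)=p$. The $s_j$ have
orthogonal ranges, so $\|as_j\|\to0$ for $a\in C_0(P)\odot\K$, and hence for
all $a\in A$. This proves (S).

Finally, $J=C_0(U,\K)$ is $h$-invariant if and only if $h(a)(p)=0$ for all
$a\in J$ and $p\notin U$. Some $a\in J$ vanishes nowhere on $U$, so this says
that $\xi_p^{-1}(U)$ is a null set for every $p\notin U$. By
Lemma~\ref{L:random}(ii) this means $U^\sharp\subset U$, that is,
$U\in\Omega$.
\end{proof}

\section{Crossed products and Cuntz--Pimsner algebras}\label{S:CP}

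In this section and the next, $A$ is any \Cast-algebra and
$h\colon A\to\Mult(A)$ has property (S). We also write $h$ for its strictly
continuous extension to a unital endomorphism of $\Mult(A)$. The identity
$h(a)s_j=s_ja$ then holds for all $a\in\Mult(A)$, and every power $h^k$ is
non-degenerate on $A$.

\subsection{The two-sided Fock module}

Consider the Hilbert $A$-module $\FF:=\bigoplus_{n\in\Z}A$. An operator
$x\in\LOp(\FF)$ is determined by its matrix entries $x_{m,n}\in\Mult(A)$, and
$\|x_{m,n}\|\le\|x\|$. Let $u\in\LOp(\FF)$ be the unitary shift,
$(uv)_n=v_{n-1}$. Define a *-monomorphism $\pi\colon\Mult(A)\to\LOp(\FF)$ by
\[
\pi(a):=\operatorname{diag}(\ldots,0,0,a,h(a),h^2(a),\ldots),
\]
with $a$ in position $0$. For $k\ge0$ and $a,b\in\Mult(A)$,
\begin{equation}\label{Eq:rel}
\pi(a)u^k\pi(b)=u^k\pi(h^k(a)b),\qquad
\pi(b)u^{-k}\pi(a)=\pi(bh^k(a))u^{-k}.
\end{equation}
Indeed, both sides of the first identity have the entries $h^{n+k}(a)h^n(b)$
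at the places $(n+k,n)$, $n\ge0$, and zeros elsewhere. The second follows by
taking adjoints.

A \emph{monomial} is an operator $u^m\pi(a)u^{-n}$ with $a\in A$ and
$m,n\in\Z$. By (\ref{Eq:rel}), the spaces
\begin{align*}
B&:=\cspan\{u^m\pi(a)u^{-n}\colon a\in A,\ m,n\in\Z\},\\
E&:=\cspan\{u^n\pi(a)u^{-n}\colon a\in A,\ n\in\Z\},\\
\TT&:=\cspan\{u^m\pi(a)u^{-n}\colon a\in A,\ m,n\ge0\}
\end{align*}
are \Cast-algebras. We have $uB=B=Bu$, and therefore $uI=I=Iu$ for every ideal
$I$ of $B$. The map $\sigma(y):=uyu^{-1}$ is an automorphism of $E$, and $E$
is the smallest $\sigma$-invariant \Cast-subalgebra that contains $\pi(A)$.

Define the \emph{coefficients} of $x\in B$ by
\begin{equation}\label{Eq:coeff}
c_{m,n}(x):=x_{m,n}-h(x_{m-1,n-1}).
\end{equation}
The monomial $u^m\pi(a)u^{-n}$ has the entries $h^k(a)$ at the places
$(m+k,n+k)$, $k\ge0$, and zeros elsewhere. So its coefficient $c_{m,n}$ is
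$a$, and all its other coefficients vanish. By continuity, \emph{each
$c_{m,n}$ is a bounded linear map from $B$ into $A$}.

Let $Q(x)$ be the diagonal part of $x\in B$. The contraction $Q$ fixes the
monomials with $m=n$ and kills the others, so it maps $B$ onto $E$.

\begin{PRP}\label{P:B}\mbox{}
\begin{enumerate}
\item The inclusion of $E$ and the unitary $u$ induce an isomorphism
 $E\rtimes_\sigma\Z\cong B$.
\item If $A$ is of type~I, then $E$ is an inductive limit of type~I
 \Cast-algebras.
\item $\TT$ is the hereditary \Cast-subalgebra of $B$ generated by $\pi(A)$,
 and it is full in $B$.
\end{enumerate}
\end{PRP}

\begin{proof}
\Ad{(i)} The induced surjection $E\rtimes_\sigma\Z\to B$ is the identity on
$E$ and carries the canonical conditional expectation onto $E$ to $Q$. That
expectation is faithful, so the surjection is injective.

\Ad{(ii)} Put $E_{k,N}:=\sum_{n=k}^N\sigma^n(\pi(A))$. This is a *-algebra by
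(\ref{Eq:rel}), and it is closed because the maps $c_{n,n}$ are continuous.
The map $y\mapsto y_{k,k}$ is a *-homomorphism from $E_{k,N}$ onto $A$ with
kernel $E_{k+1,N}$, where $E_{N+1,N}=\{0\}$. By induction all $E_{k,N}$ are of
type~I. The increasing union $\bigcup_NE_{-N,N}$ is dense in $E$.

\Ad{(iii)} By (\ref{Eq:rel}), $\pi(a)u^m\pi(b)\in\TT$ for all $m\in\Z$ and
$a,b\in A$. Every operator $\pi(a)\,u^m\pi(bb')u^{-n}\,\pi(a')$ is a product
of two such elements, so $\pi(A)B\pi(A)\subset\TT$. If $(e_\lambda)$ is an
approximate unit of $A$ and $m\ge0$, then
$\pi(e_\lambda)u^m\pi(a)=u^m\pi(h^m(e_\lambda)a)\to u^m\pi(a)$. So
$\pi(e_\lambda)$ is an approximate unit of $\TT$, and
$\TT=\overline{\pi(A)B\pi(A)}$. An ideal of $B$ that contains $\pi(A)$
contains all monomials, so $\TT$ is full.
\end{proof}

\subsection{The Cuntz--Pimsner algebra of $\Hm(A,h)$}\label{ssec:CP}

We use Pimsner's definition \cite{Pim}, as does \cite{HK}. The Toeplitz
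algebra of $\Hm=\Hm(A,h)$ is the \Cast-algebra generated by the creation
operators $v\mapsto a\otimes v$, $a\in\Hm$, on the Fock module
$\FF_+=\bigoplus_{n\ge0}\Hm^{\otimes n}$. Let $\mathcal J$ be the closure of
the set of operators in $\LOp(\FF_+)$ with only finitely many non-zero matrix
entries. Then $\OO(\Hm)$ is the quotient of the Toeplitz algebra by its
intersection with $\mathcal J$.

\begin{PRP}\label{P:CP}
$\OO(\Hm(A,h))\cong\TT$.
\end{PRP}

\begin{proof}
Since $h$ is non-degenerate, the map
\[
a_1\otimes\cdots\otimes a_n\mapsto h^{n-1}(a_1)\cdots h(a_{n-1})\,a_n
\]
is a unitary from $\Hm^{\otimes n}$ onto $A$. This identifies $\FF_+$ with
$\bigoplus_{n\ge0}A\subset\FF$, and the creation operator of $a$ with the
restriction of $u\pi(a)$. The operators $u\pi(a)$ generate $\TT$, because
\[
(u\pi(a))^*\,u\pi(b)=\pi(a^*b),\qquad
u\pi(a)\cdot u^m\pi(b)=u^{m+1}\pi(h^m(a)b)\quad(m\ge0).
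\]
As $\TT$ vanishes on $\FF_+^\perp$, it is the Toeplitz algebra.

For $x\in\TT$, (\ref{Eq:S}) and (\ref{Eq:coeff}) give
\[
s_j^*\,x_{m+1,n+1}\,s_j=x_{m,n}+s_j^*\,c_{m+1,n+1}(x)\,s_j
\longrightarrow x_{m,n}\qquad(j\to\infty).
\]
So $\|x_{m+k,n+k}\|$ is non-decreasing in $k$. If $x\in\mathcal J$, it also
tends to $0$ as $k\to\infty$, and hence $x=0$.
\end{proof}

\section{Ideals of the crossed product}\label{S:ideals}

For an ideal $I$ of $B$ we write $I\cap A:=\{a\in A\colon\pi(a)\in I\}$. The
aim of this section is the following.

\begin{PRP}\label{P:ideals}\mbox{}
\begin{enumerate}
\item $I\mapsto I\cap A$ is an order isomorphism from $\latI(B)$ onto the set
 of $h$-invariant ideals of $A$.
\item $\pi(A)$ is regular in $B$.
\item $I\mapsto I\cap E$ is a bijection from $\latI(B)$ onto the set of
 $\sigma$-invariant ideals of $E$.
\end{enumerate}
\end{PRP}

The next two lemmas show that an element of $B$ and its coefficients generate
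the same ideal.

\begin{LEM}\label{L:expand}
Every $x\in B$ lies in the closed linear span of the monomials
$u^m\pi(c_{m,n}(x))u^{-n}$, $m,n\in\Z$.
\end{LEM}

\begin{proof}
For $y\in E$ put $S_N(y):=\sum_{|n|\le N}u^n\pi(c_{n,n}(y))u^{-n}$. This is a
diagonal operator. Its $k$-th entry is $0$ if $k<-N$. Otherwise, with
$l:=\min(k,N)$, it is the telescoping sum
\[
\sum_{n=-N}^{l}h^{k-n}\big(y_{n,n}-h(y_{n-1,n-1})\big)
=h^{k-l}(y_{l,l})-h^{k+N+1}(y_{-N-1,-N-1}).
\]
Thus $\|S_N\|\le2$. Since $S_N$ is the identity on $E_{-N,N}$, we get
$S_N(y)\to y$ for all $y\in E$.

By Fej\'er's theorem in $B\cong E\rtimes_\sigma\Z$, an element $x\in B$ is the
limit of the Ces\`aro means of the series $\sum_ku^kQ(u^{-k}x)$. Now apply the
first part to $y=Q(u^{-k}x)$, for which $c_{n,n}(y)=c_{n+k,n}(x)$.
\end{proof}

\begin{LEM}\label{L:compress}
Let $I$ be an ideal of $B$ and $J:=I\cap A$. Then $J$ is $h$-invariant, and
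$c_{m,n}(I)\subset J$ for all $m,n\in\Z$.
\end{LEM}

\begin{proof}
For $a\in J$ and $b\in A$ we have $\pi(h(a)b)=u^{-1}\pi(a)u\pi(b)\in I$. So
$J$ is $h$-invariant.

Put $t_j:=u\pi(s_j)$. By (\ref{Eq:rel}) and (\ref{Eq:S}), for $a\in A$,
\[
\pi(a)t_j=u\pi(s_ja)\in B\qquad\text{and}\qquad t_j^*\pi(a)t_j=\pi(a).
\]
For $m\ge1$ we have
\[
t_j^*u^m\pi(a)=u^{m-1}\pi\big(h^{m-1}(s_j^*)a\big)\longrightarrow0
\qquad(j\to\infty).
\]
Indeed, this is clear for $a=h^{m-1}(a')a''$ with $a',a''\in A$, because
$s_j^*a'\to0$, and such products span a dense subspace of $A$. By taking
adjoints, also $\pi(a)u^{-n}t_j\to0$ for $n\ge1$. Hence
\begin{equation}\label{Eq:limit}
\lim_{j\to\infty}t_j^*\,y\,t_j=\pi(y_{0,0})
\end{equation}
for every monomial $y=u^m\pi(a)u^{-n}$ with $m,n\ge0$, and so for every
$y\in\TT$.

Now let $x\in I$, $m,n\in\Z$ and $a,b\in A$. The element
$y:=\pi(a)u^{-m}xu^n\pi(b)$ lies in $\TT$ by Proposition~\ref{P:B}(iii), and
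$y_{0,0}=a\,x_{m,n}\,b$. Since $t_j^*\pi(a)$ and $\pi(b)t_j$ belong to $B$, we
have $t_j^*yt_j\in I$. By (\ref{Eq:limit}), $a\,x_{m,n}\,b\in J$. Letting $a$
run through an approximate unit gives $x_{m,n}A\subset J$ for all $m,n$. As
$h$ is non-degenerate, it follows that
\[
h(x_{m,n})A\subset\cspan h(x_{m,n}A)A\subset\cspan h(J)A\subset J
\]
for all $m,n$. Thus $c_{m,n}(x)A\subset J$ by (\ref{Eq:coeff}). Since
$c_{m,n}(x)\in A$, this means $c_{m,n}(x)\in J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ideals}]
\Ad{(i)} For an ideal $J$ of $A$ put
\[
B_J:=\cspan\{u^m\pi(a)u^{-n}\colon a\in J,\ m,n\in\Z\}.
\]
If $I$ is an ideal of $B$, then $I\cap A$ is $h$-invariant and
$I=B_{I\cap A}$, by Lemmas~\ref{L:expand} and~\ref{L:compress}. Conversely,
let $J$ be $h$-invariant. From
$h^{k+1}(J)A\subset\cspan h^k(h(J)A)A\subset\cspan h^k(J)A$ we get
$h^k(J)A\subset J$ for all $k\ge0$. So $B_J$ is an ideal of $B$ by
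(\ref{Eq:rel}), and $B_J\cap A=J$ because $c_{0,0}(B_J)\subset J$. The maps
$I\mapsto I\cap A$ and $J\mapsto B_J$ are therefore inverse to each other, and
both preserve inclusions.

\Ad{(ii)} Injectivity is part of (i). If $\pi(a)=x+x'$ with $a\in A$, $x\in I$
and $x'\in I'$, then $a=c_{0,0}(x)+c_{0,0}(x')$ belongs to
$(I\cap A)+(I'\cap A)$ by Lemma~\ref{L:compress}. The other inclusion is
trivial.

\Ad{(iii)} The ideal $I\cap E$ is $\sigma$-invariant. It determines $I\cap A$,
and hence $I$. If $K$ is a $\sigma$-invariant ideal of $E$, then
$I:=\cspan\bigcup_ku^kK$ is an ideal of $B$ with $K\subset I$ and $Q(I)=K$. So
$I\cap E=K$.
\end{proof}

\section{Proofs of the main results}

We use Brown's theorem \cite[thm.~2.8]{Bro} in the following form: \emph{if
$C$ is a full hereditary \Cast-subalgebra of a separable \Cast-algebra $D$,
then $C\otimes\K\cong D\otimes\K$.}

\begin{proof}[Proof of Theorem \ref{T:main}]
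By (I)--(III), $\Omega:=\Psi(\latO(X))$ satisfies the assumptions of
Section~\ref{S:real}. By (III) and (IV), $\Psi$ is an order isomorphism onto
$\Omega$. Let $A_0=C_0(P,\K)$ and $h_0$ be given by Proposition~\ref{P:h}, and
put
\[
A:=A_0\otimes\K\cong C_0(P)\otimes\K,\qquad h:=h_0\otimes\id_\K .
\]
Then $h$ has property (S), with the isometries $s_j\otimes1$. In particular
$h(A)\cap A=\{0\}$. The $h$-invariant ideals of $A$ are the ideals
$C_0(U,\K)\otimes\K$ with $U\in\Omega$.

Form $B$, $E$, $\TT$ and $\sigma$ from $(A,h)$, and identify $A$ with
$\pi(A)$. These algebras are separable. By Proposition~\ref{P:B}, $E$ is an
inductive limit of type~I algebras and $B=E\rtimes_\sigma\Z$.

\Ad{(i)} Form $\FF_0$, $B_0$ and $\TT_0$ from $(A_0,h_0)$. Then $\FF$ is the
exterior tensor product $\FF_0\otimes\K$. For $a\in A_0$ and $k\in\K$, the
monomials of $a\otimes k$ are those of $a$ tensored with $k$. Hence
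$B\cong B_0\otimes\K$ and $\TT\cong\TT_0\otimes\K$.
Propositions~\ref{P:B}(iii) and~\ref{P:CP} and Brown's theorem give
\[
E\rtimes_\sigma\Z\cong B_0\otimes\K\cong\TT_0\otimes\K\cong\OO(\Hm(A,h)).
\]

\Ad{(ii)} This is Proposition~\ref{P:ideals}(iii).

\Ad{(iii)} $A$ is regular by Proposition~\ref{P:ideals}(ii), and the
minimality of $E$ holds by definition. By Proposition~\ref{P:ideals}(i),
$I\mapsto I\cap A$ is an order isomorphism from $\latO(\Prim(B))$ onto
$\Omega$. Composing with $\Psi^{-1}$ gives an order isomorphism
$\latO(\Prim(B))\to\latO(X)$. By taking complements we get an order
isomorphism between the lattices of closed sets, which preserves primeness.
Both spaces are point-complete, so their points correspond bijectively to
their prime closed sets by $x\mapsto\overline{\{x\}}$. A point lies in a
closed set exactly if its closure does. The resulting bijection
$\Prim(B)\to X$ therefore induces the given order isomorphism. So it is a
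homeomorphism, and it turns $I\mapsto I\cap A$ into $\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
\Ad{(b)$\Rightarrow$(a)} The algebra $E\rtimes_\sigma\Z$ of
Theorem~\ref{T:main} is separable and nuclear.

\Ad{(a)$\Rightarrow$(b)} By \cite[thm.~6.11]{KR}, for every separable nuclear
$D$ the algebra $D\otimes\OO_2$ contains a regular Abelian \Cast-subalgebra
$C\cong C_0(P)$. Here $P$ is locally compact and Polish, and
$\Prim(D\otimes\OO_2)\cong\Prim(D)$ is point-complete. The map
$I\mapsto I\cap C$ always preserves intersections and closures of directed
unions. By regularity it also preserves finite sums and is injective. So it
satisfies (I)--(IV).

\Ad{(b)$\Leftrightarrow$(c)} This is Lemma~\ref{L:pseudo} below.
\end{proof}

\appendix
\section{Pseudo-open maps}

This appendix is needed only for condition (c) of Corollary~\ref{C:main}. For
a continuous map $\varphi\colon P\to X$ put
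$R:=\{(p,q)\in P\times P\colon\varphi(q)\in\overline{\{\varphi(p)\}}\}$, and
for $V\subset P$ put
\[
V':=\{p\in P\colon(p,q)\in R\text{ for some }q\in V\}.
\]
Then $V\subset V'=V''$. Following \cite[def.~1.3]{HK}, $\varphi$ is
\emph{pseudo-open} if the first projection $R\to P$ is open and $\varphi(V)$
is open in $\varphi(P)$ for every open $V$ with $V'=V$. It is
\emph{pseudo-epimorphic} if every closed set $F\subset X$ is the closure of
$F\cap\varphi(P)$.

\begin{LEM}[cf.\ {\cite[app.~A]{HK}}]\label{L:pseudo}
If $X$ is point-complete, then the complete lattice embeddings
$\latO(X)\to\latO(P)$ are exactly the maps $U\mapsto\varphi^{-1}(U)$ with
$\varphi$ continuous, pseudo-open and pseudo-epimorphic.
\end{LEM}

\begin{proof}
Let $\Psi$ satisfy (I)--(IV) and let $p\in P$. There is a largest open set $U$
with $p\notin\Psi(U)$, and $X\setminus U$ is prime by (I) and (II). Define
$\varphi(p)$ by $\overline{\{\varphi(p)\}}=X\setminus U$. Then
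$\Psi=\varphi^{-1}$ on $\latO(X)$, so $\varphi$ is continuous.

Now let $\varphi$ be any continuous map, $\Psi:=\varphi^{-1}$ and
$\Omega:=\Psi(\latO(X))$. Then (I) and (III) hold. Property (IV) says that
closed sets are determined by their intersections with $\varphi(P)$, that is,
$\varphi$ is pseudo-epimorphic. Assume this. Then $\Psi$ is an order
isomorphism onto $\Omega$, so (II) holds if and only if $\Omega$ is closed
under interiors of intersections. The latter is equivalent to
\begin{equation}\label{Eq:sat}
V'\in\Omega\quad\text{for every open }V\subset P.
\end{equation}
To see this, note that $V'$ is the intersection of all members of $\Omega$
that contain $V$. If the interior of $V'$ is in $\Omega$, it is one of these
members, and so equals $V'$. Conversely, if (\ref{Eq:sat}) holds and $V$ is
the interior of an intersection of members of $\Omega$, then $V'$ is an open
subset of that intersection, and $V=V'\in\Omega$.

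Finally, the first projection maps $R\cap(W\times V)$ onto $W\cap V'$. So it
is open if and only if $V'$ is open for every open $V$. If $V'=V$, then
$V=\varphi^{-1}(\varphi(V))$, so $\varphi(V)$ is open in $\varphi(P)$ if and
only if $V\in\Omega$. Hence (\ref{Eq:sat}) says exactly that $\varphi$ is
pseudo-open.
\end{proof}

\end{document}
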